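\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\intercal}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tV}{\widetilde V}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Likelihood Ratio Test in Multivariate Linear Regression:\\
from Gaussian to Non-Gaussian Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
The likelihood ratio test (LRT) is the standard test of a linear hypothesis in multivariate regression. For Gaussian errors, He, Jiang, Wen and Xu found its limiting distribution when the numbers of responses, predictors and constraints grow with the sample size, and they left the non-Gaussian case open. We settle that case for errors with independent components and finite fourth moments, for every design and throughout their asymptotic regime. First, we show that the null limit is normal, with explicit corrections to the mean and variance that depend on the kurtosis and the leverages. This gives necessary and sufficient conditions for the classical, the Bartlett-corrected and the Gaussian high-dimensional approximations. Second, we determine the asymptotic power uniformly over all alternatives, with no restriction on the rank or size of the signal. Third, we estimate the kurtosis from the residuals and obtain a test that needs no knowledge of the error law.
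\end{quotation}

\section{Introduction}

Multivariate regression relates $m$ responses to $p$ predictors, observed on $n$ units, through the model $Y=XB+E$. The design $X$ is a deterministic $n\times p$ matrix of rank $p$, the coefficient matrix $B$ is $p\times m$, and the rows of $E$ are independent with mean zero and positive definite covariance $\Sigma$. Given an $r\times p$ matrix $C$ of rank $r$, the hypothesis of interest is $H_0:CB=\mathbf 0$. Put
\[
P=I_n-X(X\T X)^{-1}X\T,\qquad
D=X(X\T X)^{-1}C\T\{C(X\T X)^{-1}C\T\}^{-1}C(X\T X)^{-1}X\T .
\]
These are orthogonal projections of ranks $n-p$ and $r$, and $PD=0$. With $S_E=Y\T PY$ and $S_X=Y\T DY$, the Gaussian likelihood ratio is $L_n=\{\det S_E/\det(S_E+S_X)\}^{n/2}$. We set $L_n=1$ if $S_E$ is singular, an event whose probability will be shown to vanish.

For Gaussian errors, He, Jiang, Wen and Xu \cite{HJWX} proved that $\log L_n$ is asymptotically normal under very weak conditions on $(p,m,r,n)$, and they located the dimensions at which the $\chi^2_{mr}$ approximation breaks down. Related Gaussian results appear in \cite{JY,HMZX}. Three issues remain.

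The first issue is the null distribution without normality, which is posed as an open question in the last section of \cite{HJWX}. The limit theorem for $F$-matrices \cite{Zheng,BJYZ} allows non-Gaussian entries, but it needs two independent samples, and $S_E$ and $S_X$ are in general dependent. Li, Aue and Paul \cite{LAP} allow non-Gaussian errors with $p$ fixed. For a single response, the interplay of kurtosis and design goes back to Box and Watson \cite{BW}, and Calhoun \cite{Calhoun} corrected the $F$-test for many regressors; see also \cite{Steinberger,XFFXS}, and \cite{GHF} for analysis of variance with $m$ fixed. When the dimensions are proportional, D\"ornemann \cite{Dornemann} removed normality from the LRTs for block independence and for equality of covariances, and Han, Pan and Yang \cite{HPY} found the law of the largest root of $S_E^{-1}S_X$ for general projections. To our knowledge, the law of $\log L_n$ has not been obtained for a general design with both $m$ and $p$ growing.

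The second issue is power. The formula in \cite{HJWX} assumes Gaussian errors, proportional dimensions and a signal of fixed rank. Rank-one signals are treated in \cite{PMC}, and the random noncentrality matrices of independence testing in \cite{BDP}, again for Gaussian data in proportional dimensions.

The third issue is calibration. If the null law involves the kurtosis of the errors, that parameter must be estimated although $\Sigma$ is unknown and $m$ may be comparable to $n$.

This paper deals with the three issues in turn. Our main result, Theorem~\ref{thm:clt}, extends the central limit theorem of \cite{HJWX} to non-Gaussian errors under the same conditions on the dimensions and with no further condition on the design. The proof starts from Girko's method of perpendiculars, as developed in \cite{NV,BPZ,LSSX} and applied to LRTs in \cite{Dornemann}. The new step is to follow two nested random projections together and to show that their diagonals, divided by their ranks, are almost martingales. This is how the leverages of the design enter the limit.

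Section~\ref{sec:null} treats the null hypothesis, Section~\ref{sec:power} the power, and Section~\ref{sec:kurt} the unknown kurtosis. Section~\ref{sec:disc} concludes. All proofs are in the Supplement that follows the references.

\section{When does the Gaussian calibration fail?}\label{sec:null}

All quantities may depend on $n$. We use two conditions.

\begin{condition}\label{c:err}
$E=Z\Gamma$, where $\Gamma$ is a deterministic invertible $m\times m$ matrix. The entries $z_{ij}$ of $Z$ are independent with mean $0$ and variance $1$, and entries in the same column have the same law. Moreover, $\epsilon(x):=\sup_{n,j}\E z_{1j}^41\{z_{1j}^2>x\}\to0$ as $x\to\infty$.
\end{condition}

\begin{condition}\label{c:dim}
$n>p+m$, $mr\to\infty$ and $n-p-\max\{m-r,0\}\to\infty$.
\end{condition}

For i.i.d.\ entries from a fixed law, the last part of Condition~\ref{c:err} only asks for a finite fourth moment. Discrete and skewed laws are allowed. Condition~\ref{c:dim} is the regime of \cite[Theorem 3]{HJWX}. It permits any one of $m$, $r$ and $n-p-m$ to stay bounded. We write
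\[
\kappa_j=\E z_{1j}^4-3,\quad \kappa=\frac1m\sum_{j=1}^m\kappa_j,\qquad
N=n-p,\quad M=N+r,\quad d=N-m .
\]

We begin with the classical approximation. Let $\chi^2_{mr}(\alpha)$ and $z_\alpha$ be the upper $\alpha$-quantiles of $\chi^2_{mr}$ and $\cN(0,1)$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:chi}
Under Conditions \ref{c:err}--\ref{c:dim} and $H_0$, $\Pr\{-2\log L_n>\chi^2_{mr}(\alpha)\}\to\alpha$ for every $\alpha\in(0,1)$ if and only if $\sqrt{mr}\,(p+m)/n\to0$ and
\begin{equation}\label{eq:lev}
\frac{\kappa}{r}\sum_{i=1}^nD_{ii}^2\to0 .
\end{equation}
\end{theorem}

The Bartlett factor $\rho=1-(p-r/2+m/2+1/2)/n$ relaxes the first requirement and leaves the second unchanged.

\begin{theorem}\label{thm:bart}
Under Conditions \ref{c:err}--\ref{c:dim} and $H_0$, $\Pr\{-2\rho\log L_n>\chi^2_{mr}(\alpha)\}\to\alpha$ for every $\alpha\in(0,1)$ if and only if $\sqrt{mr}\,(m^2+r^2)/(n-p)^2\to0$ and \eqref{eq:lev} holds.
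\end{theorem}

For Gaussian errors these results give part (i) of Theorems 1 and 2 in \cite{HJWX}, without the assumption $\max\{p,m,r\}/n\to0$ made there.

Requirement \eqref{eq:lev} can fail however slowly the dimensions grow. For example, compare the means of $r$ groups of size two and one large control group, with $\sqrt{mr}\,(m+r)/n\to0$. Then $r^{-1}\sum_iD_{ii}^2\to1/2$. For constant $\kappa$, the proof of the two theorems shows that both tests have limiting size $1-\Phi\{z_\alpha(1+\kappa/4)^{-1/2}\}$. At $\alpha=0.05$ this is $0.107$ for Laplace errors and $0.149$ for centered exponential errors.

We now give a limit that holds for all designs. Let $W_n=-(2/n)\log L_n$ and
\begin{align*}
\sigma_n^2&=2\log\Big(1+\frac{mr}{dM}\Big),&
\nu_n&=\int_d^N\log\Big(1+\frac rx\Big)\dx+\frac{\sigma_n^2}4,\\
\eta_n&=\frac{2m}{\sigma_n^2}\sum_{i=1}^n\Big(\frac{P_{ii}+D_{ii}}M-\frac{P_{ii}}N\Big)^2,&
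b_n&=\frac m2\sum_{i=1}^n\Big\{\frac{P_{ii}^2}{N^2}-\frac{(P_{ii}+D_{ii})^2}{M^2}\Big\}.
\end{align*}
Define the corrected statistic
\[
T(\kappa)=\frac{W_n-\nu_n-\kappa b_n}{\tau_n},\qquad \tau_n^2=\sigma_n^2\Big(1+\frac{\kappa\eta_n}2\Big).
\]
Evaluating the integral shows that $-n\nu_n$ is the constant $\mu_n$ of \cite{HJWX}, so $T(0)$ is their statistic $T_1$. The two design quantities always satisfy
\begin{equation}\label{eq:etab}
0\le\eta_n\le\frac{m}{N\log(N/d)}\le1,\qquad |b_n|\le\min\{\sigma_n\eta_n^{1/2},\ \sigma_n^2\}.
\end{equation}

\begin{theorem}\label{thm:clt}
Assume Conditions \ref{c:err}--\ref{c:dim} and $H_0$. Along any subsequence on which $\kappa\eta_n\to\gamma$,
\[
\frac{W_n-\nu_n-\kappa b_n}{\sigma_n}\xrightarrow{D}\cN\Big(0,\,1+\frac\gamma2\Big).
\]
Consequently:
\begin{enumerate}
\item[(i)] $T(\kappa)\xrightarrow{D}\cN(0,1)$ whenever $\liminf\kappa\eta_n>-2$;
\item[(ii)] $T(0)\xrightarrow{D}\cN(0,1)$ if and only if $\kappa\eta_n\to0$.
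\end{enumerate}
\end{theorem}

The proviso in (i) only rules out a vanishing variance. It holds for every design if $\liminf\kappa>-2$, and $\kappa_j=-2$ occurs only for random signs. By (ii), the Gaussian calibration is valid for all admissible error laws if $P$ and $D$ have constant diagonals, since then $\eta_n=0$. By \eqref{eq:etab}, it is also valid for every design when $m/(n-p)\to1$.

\begin{remark}
If $P$ and $D$ are diagonal, then $S_E$ and $S_X$ come from disjoint samples. In that case $b_n=mr/(2NM)$ and $\tau_n^2=\sigma_n^2+\kappa mr/(NM)$, the corrections known from the theory of $F$-matrices \cite{Zheng}. Such designs make $\eta_n$ as large as possible. For $m=1$, the sum in $\eta_n$ is of the kind found in \cite{Calhoun}.
\end{remark}

\section{Power analysis under arbitrary alternatives}\label{sec:power}

Define the noncentrality matrix and the signal strength by
\[
\Omega=\Sigma^{-1/2}(CB)\T\{C(X\T X)^{-1}C\T\}^{-1}(CB)\Sigma^{-1/2},\qquad
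\Delta_n=\log\det\Big(I_m+\frac{\Omega}{M}\Big).
\]
The next theorem shows that the alternative affects the asymptotic power only through $\Delta_n$.

\begin{theorem}\label{thm:power}
Assume Conditions \ref{c:err}--\ref{c:dim} and $\liminf\kappa\eta_n>-2$. For every $\alpha\in(0,1)$,
\[
\sup_{B\in\mathbb R^{p\times m}}\Big|\Pr\{T(\kappa)>z_\alpha\}-\Phi\Big(\frac{\Delta_n}{\tau_n}-z_\alpha\Big)\Big|\to0 .
\]
\end{theorem}

Thus the test is consistent exactly when $\Delta_n/\sigma_n\to\infty$, and its power tends to $\alpha$ exactly when $\Delta_n/\sigma_n\to0$. An eigenvalue of $\Omega$ contributes to $\Delta_n$ linearly while it is small relative to $M$, and only logarithmically afterwards. For a given trace, rank-one signals are therefore the hardest for the LRT to detect.

\begin{remark}
Theorem 4 of \cite{HJWX} is the case of Gaussian errors, proportional dimensions and $\Omega/n$ with a fixed set of nonzero eigenvalues. There $\Delta_n$ equals their $W_\Delta$. The constant $A_1$ in their statement is $1/\sigma_n$ by Theorem~\ref{thm:power}; the proof in their arXiv version writes $2/\sigma_n$.
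\end{remark}

\section{Likelihood ratio test when the kurtosis is unknown}\label{sec:kurt}

Only $\kappa$ is unknown in $T(\kappa)$. Let $\hat h_i$ be the $i$th diagonal entry of $PYS_E^{-1}Y\T P$, and put
\[
\hat\kappa=\Big(\sum_{i,i'=1}^nP_{ii'}^4\Big)^{-1}
\Big\{\frac{N^4}{md^2}\sum_{i=1}^n\Big(\hat h_i-\frac mNP_{ii}\Big)^2-\frac{2N}d\sum_{i=1}^nP_{ii}^2\Big\}.
\]
This estimator depends on neither $B$ nor $\Gamma$. It is a regression analogue of Mardia's kurtosis \cite{Mardia} and of its high-dimensional version for i.i.d.\ samples in \cite{ZHB}.

\begin{theorem}\label{thm:kurt}
Assume Conditions \ref{c:err}--\ref{c:dim} and $\limsup(p+m)/n<1$. Then $\hat\kappa-\kappa\to0$ in probability. If also $\liminf\kappa\eta_n>-2$, then $T(\hat\kappa)$ is well defined with probability tending to one, and Theorems \ref{thm:clt}(i) and \ref{thm:power} hold with $T(\hat\kappa)$ in place of $T(\kappa)$.
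\end{theorem}

The resulting test rejects $H_0$ when $T(\hat\kappa)>z_\alpha$.

\section{Conclusions and Discussions}\label{sec:disc}

We have obtained the null law and the power function of the LRT without normality, in the whole regime of the Gaussian central limit theorem of \cite{HJWX}. The Gaussian calibration remains valid exactly when $\kappa\eta_n\to0$.

Several questions are not answered here. Condition~\ref{c:err} is the independent component model used in \cite{LAP,Dornemann,HPY}, and it excludes non-Gaussian elliptical errors. We give no rates of convergence. We do not treat bounded $mr$, where the limit can depend on the entire error law. Finally, consistency of $\hat\kappa$ is proved only when $(p+m)/n$ stays away from one.

\newpage
\begin{center}\textbf{\Large Supplement}\end{center}

Section~\ref{s:A} deduces Theorems \ref{thm:chi} and \ref{thm:bart} from Theorem~\ref{thm:clt}. Sections \ref{s:B}--\ref{s:D} prove Theorems \ref{thm:clt}--\ref{thm:kurt}. We drop the subscript $n$ from $W,\sigma,\nu,\eta,b,\tau$ and $\Delta$. The notation $x\lesssim y$ means that $x$ is at most a constant times $y$, where the constant depends only on the function $\epsilon(\cdot)$ unless stated otherwise. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\diag A$ for the vector of diagonal entries, and $\circ$ for the entrywise product.

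\appendix

\section{Theorems \ref{thm:chi} and \ref{thm:bart}}\label{s:A}

Let $c_*=N+(r-m)/2$. Take $c_n=n$ for Theorem~\ref{thm:chi} and $c_n=n\rho=c_*-1/2$ for Theorem~\ref{thm:bart}. In both cases $c_n\ge c_*-1/2$, and $c_*\ge N/2\to\infty$. Since $mr\to\infty$, the size tends to $\alpha$ for every $\alpha$ if and only if
\begin{equation}\label{eq:valid}
(c_nW-mr)/\sqrt{2mr}\xrightarrow{D}\cN(0,1).
\end{equation}
Let $u$ be the sum of independent uniform variables on $[-m/2,m/2]$ and $[-r/2,r/2]$. Write $\log(1+r/x)=\int_0^r(x+y)^{-1}\mathrm dy$ and use the symmetry of $u$ to get
\begin{equation}\label{eq:I}
\nu_0:=\nu-\frac{\sigma^2}4=\E\frac{mr}{c_*+u}
=\frac{mr}{c_*}\Big(1+\E\frac{u^2}{c_*^2-u^2}\Big),\qquad \E u^2=\frac{m^2+r^2}{12}.
\end{equation}

\paragraph{Step 1.} We show that either side of each equivalence implies
\begin{equation}\label{eq:small}
(m+r)/N\to0,\qquad c_n/N\to1 .
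\end{equation}
For the stated conditions on the dimensions this is immediate, because $r\le p$. Suppose instead that \eqref{eq:valid} holds, so that $c_nW/(mr)\to1$ in probability. Theorem~\ref{thm:clt} and \eqref{eq:etab} give $W=\nu+O_p(\sigma)$. Since $\nu\ge mr/M$ and $\sigma^2\le2mr/(dM)$,
\[
\frac{\sigma^2}{\nu^2}\le\frac{2M}{mrd}=\frac2{rd}+\frac2{md}+\frac2{mr}\to0,
\]
where we used $rd\ge d+r-1$, $md\ge N-1$ and Condition~\ref{c:dim}. Hence $c_n\nu/(mr)\to1$. By \eqref{eq:I}, this ratio is at least $(c_n/c_*)\{1+(m^2+r^2)/(12c_*^2)\}$, and \eqref{eq:small} follows.

\paragraph{Step 2.} Assume \eqref{eq:small}. Then $c_n\sigma/\sqrt{2mr}\to1$, $\sigma\to0$ and $|b|\le\sigma^2=o(\sigma)$. Therefore
\[
\frac{c_nW-mr}{\sqrt{2mr}}=\frac{W-\nu-\kappa b}{\sigma}+\frac{c_n\nu_0-mr}{\sqrt{2mr}}+o_p(1).
\]
By Theorem~\ref{thm:clt}, \eqref{eq:valid} holds if and only if $\kappa\eta\to0$ and $c_n\nu_0-mr=o(\sqrt{mr})$. As $\sum_iP_{ii}^2\le N$ and $\sum_iD_{ii}^2\le r$,
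\[
\eta=\frac{1+o(1)}r\sum_i\Big(D_{ii}-\frac rNP_{ii}\Big)^2=\frac1r\sum_iD_{ii}^2+o(1),
\]
so the first requirement is \eqref{eq:lev}. For the second, \eqref{eq:I} gives
\[
\frac{c_n\nu_0}{mr}-1=
\begin{cases}
\{1+o(1)\}(p+m/2-r/2)/n,&c_n=n,\\
\{1+o(1)\}(m^2+r^2)/(12N^2)+O(1/N),&c_n=n\rho .
\end{cases}
\]
Finally, $(p+m)/2\le p+m/2-r/2\le p+m$ and $\sqrt{mr}/N\to0$. Both theorems follow.\qed

\section{Theorem \ref{thm:clt}}\label{s:B}

We prove a slightly more general proposition, which is also needed for the power. The lemmas it uses are in Section~\ref{s:lem}.

\subsection{Two nested projections}\label{s:setup}

Let $\bz_1,\dots,\bz_m$ be the columns of $Z$. Let $\cF_j$ be generated by $\bz_1,\dots,\bz_j$, and write $\E_j=\E(\cdot\mid\cF_{j-1})$. Let $\theta_j$ be any $\cF_{j-1}$-measurable vector in the range of $D$, and put $\by_j=\bz_j+\theta_j$.

Start from $Q_1=P$ and $R_1=P+D$, and set
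\[
Q_{j+1}=Q_j-\Pi_j,\qquad R_{j+1}=R_j-\tilde\Pi_j,
\]
where $\Pi_j$ and $\tilde\Pi_j$ project onto the lines spanned by $Q_j\by_j=Q_j\bz_j$ and by $R_j\by_j$. If $Q_j\bz_j=0$, let $\Pi_j\preceq Q_j$ be a rank-one projection chosen as a measurable function of $Q_j$. If also $R_j\by_j=0$, take $\tilde\Pi_j=\Pi_j$. By induction, $Q_j\preceq R_j$ are $\cF_{j-1}$-measurable projections of ranks
\[
k_j=N-j+1,\qquad l_j=k_j+r .
\]
Define
\begin{gather*}
U_j=\bz_j\T Q_j\bz_j/k_j,\qquad V_j=\bz_j\T R_j\bz_j/l_j,\qquad A_j=R_j/l_j-Q_j/k_j,\\
q_j=\diag Q_j/k_j,\qquad \tilde q_j=\diag R_j/l_j,\qquad a_j=\tilde q_j-q_j,\\
t_j=\theta_j\T R_j\theta_j/l_j,\qquad s_j=\log(1+t_j),\qquad S_j=s_1+\dots+s_j .
\end{gather*}
We often use $t_j/(1+t_j)\le s_j$. Put $v(x)=1/x-1/(x+r)$ and $v_j=v(k_j)=r/(k_jl_j)$. The nonzero eigenvalues of $A_j$ are $1/l_j$, with multiplicity $r$, and $-v_j$, with multiplicity $k_j$. Thus
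\begin{equation}\label{eq:A}
\tr A_j=0,\qquad\|a_j\|^2\le\|A_j\|_F^2=v_j,\qquad\|A_j\|=\max\{1/l_j,v_j\}.
\end{equation}
In this notation,
\[
\sigma^2=2\int_d^Nv(x)\dx,\qquad \sigma^2\eta=2m\|a_1\|^2,\qquad b=-\frac m2\langle a_1,q_1+\tilde q_1\rangle .
\]

Now take for $\theta_j$ the columns of $\Theta=DXB\Gamma^{-1}$. Then $PY\Gamma^{-1}=PZ$ and $(P+D)Y\Gamma^{-1}=(P+D)(Z+\Theta)$. If all $U_j$ are positive, Gram--Schmidt orthogonalization shows that $S_E$ is nonsingular and that
\begin{equation}\label{eq:GS}
W=\sum_{j=1}^m\log\frac{\by_j\T R_j\by_j}{k_jU_j}.
\end{equation}
Under $H_0$ we have $\Theta=0$, and \eqref{eq:GS} equals
\[
W^\circ:=\sum_{j=1}^m\log\frac{l_jV_j}{k_jU_j}.
\]
Finally, let $\Lambda=(\sigma+\sigma^2)^{1/2}r^{1/4}$. By Lemma~\ref{l:dim}(b),
\begin{equation}\label{eq:Lam}
\frac{\Lambda}{\sigma+\sigma^2}\to\infty,\qquad\frac{(1+\sigma^2)(\Lambda+\Lambda^2)}r\to0 .
\end{equation}

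\begin{proposition}\label{p:main}
Assume Conditions \ref{c:err}--\ref{c:dim}, and let the $\theta_j$ be $\cF_{j-1}$-measurable vectors in the range of $D$.
\begin{enumerate}
\item[(a)] With probability tending to one all $U_j$ are positive, and $W^\circ=\nu+O_p(\sigma+\sigma^2)$.
\item[(b)] If $\Pr(S_m\le2\Lambda)\to1$ and $\kappa\eta\to\gamma$, then $(W^\circ-\nu-\kappa b)/\sigma\xrightarrow{D}\cN(0,1+\gamma/2)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:clt} and Proposition \ref{p:main}}\label{s:main}

The first assertion of the theorem is part (b) with all $\theta_j=0$. Since $\kappa\eta$ is bounded, (i) and (ii) follow by passing to subsequences. For (ii), note that $\kappa\eta\to0$ implies $\kappa b/\sigma\to0$ by \eqref{eq:etab}, while no deterministic shift can repair a limiting variance different from one.

To prove the proposition, put $K=\max\{d,\lfloor\sigma^{1/2}\rfloor\}$ and $m'=N-K$. By Lemma~\ref{l:dim}(b), $K\to\infty$, and $1\le m'\le m$ for large $n$.

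\paragraph{Step 1 (the last columns).} Indices $j>m'$ exist only if $K>d$. In that case $k_j\le K$ and $K^2\le\sigma\le(2\log N)^{1/2}$. Choose an $\cF_{j-1}$-measurable unit vector $u$ in the range of $Q_j$. Then $k_jU_j\ge(u\T\bz_j)^2$ and $u_i^2\le(Q_j)_{ii}\le K\|q_j\|$. The Berry--Esseen theorem and Lemma~\ref{l:diag}(a) give
\[
\Pr(U_j<K^{-5})\le\Pr(|u\T\bz_j|\le K^{-2})\lesssim K^{-2}+\E\max_i|u_i|\lesssim K^{-2}+K^{1/2}N^{-1/4}.
\]
Also $\Pr(V_j<1/2)\lesssim r^{-2}$ by Lemma~\ref{l:quad}(c), and $\Pr(U_j+V_j>K^5)\le2K^{-5}$. Multiplied by $K$, each of these bounds tends to zero; here $K/r^2\to0$ by Lemma~\ref{l:dim}(b). With probability tending to one, therefore,
\[
\sum_{j>m'}|\log(V_j/U_j)|\le10K\log K=o(\sigma).
\]
Moreover, any sum of uniformly bounded terms over $j>m'$ is $O(K)=o(\min\{\sigma,\sigma^2\})$. We use this below to pass between sums over $j\le m'$ and over $j\le m$.

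\paragraph{Step 2 (expansion of the logarithm).} Let $\phi(x)=\log x$ for $x\ge1/2$, and extend $\phi$ to $[0,1/2)$ by its second-order Taylor polynomial at $1/2$. Put
\[
g(x)=\phi(x)-(x-1),\qquad\tilde g(x)=g(x)+(x-1)^2/2,\qquad\omega(x)=\min\{x^2,x^4\}.
\]
For $x\ge0$ we have $|g'(x)|\lesssim\min\{|x-1|,1\}$ and $|\tilde g'(x)|\lesssim\omega(x-1)^{1/2}$. By Lemma~\ref{l:quad}(c), with probability $1-O(1/K)$ all $U_j$ and $V_j$ with $j\le m'$ are at least $1/2$. On that event
\[
\log(V_j/U_j)=\xi_j+e_j,\qquad \xi_j=V_j-U_j=\bz_j\T A_j\bz_j,\qquad e_j=g(V_j)-g(U_j).
\]
We have $e_j^2\lesssim\xi_j^2\min\{(U_j-1)^2+(V_j-1)^2,1\}$. The minimum has conditional mean $O(1/K)$, and $\xi_j^2/v_j$ is uniformly integrable by Lemma~\ref{l:quad}(b). Hence $\E_je_j^2=o(v_j)$ uniformly in $j\le m'$, and $\sum_{j\le m'}(e_j-\E_je_j)=o_p(\sigma)$.

The conditional variances of $U_j$ and $V_j$ are $2/k_j+\kappa_j\|q_j\|^2$ and $2/l_j+\kappa_j\|\tilde q_j\|^2$. Applying the mean value theorem and the Cauchy--Schwarz inequality to $\tilde g(V_j)-\tilde g(U_j)$, we find
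\[
\E_je_j=v_j-\frac{\kappa_j}2\langle a_j,q_j+\tilde q_j\rangle+O\{(v_j\beta_j)^{1/2}\},\qquad
\beta_j=\E_j\{\omega(U_j-1)+\omega(V_j-1)\}.
\]
Since $\omega(x'+x'')\le16(x'^4+x''^2)$, Lemma~\ref{l:quad}(b) with $x=K^{1/8}$ gives
\[
\beta_j\lesssim K^{1/2}k_j^{-2}+\epsilon(K^{1/8})(\|q_j\|^2+\|\tilde q_j\|^2).
\]
Let $\mathcal H=\sum_{j\le m'}\E(\|q_j\|^2+\|\tilde q_j\|^2)$. Then $\sum_{j\le m'}\E\beta_j=o(1+\mathcal H)$. The Cauchy--Schwarz inequality over $j$, Step 1 and Lemma~\ref{l:dim}(d) now yield
\begin{equation}\label{eq:exp}
W^\circ=\nu+\sum_{j\le m'}\xi_j-\frac12\sum_{j\le m'}\kappa_j\langle a_j,q_j+\tilde q_j\rangle+o_p\{\sigma(1+\mathcal H)^{1/2}\}.
\end{equation}
The first sum is a martingale with variance $O(\sigma^2)$, and the second is $O_p(\sigma\mathcal H^{1/2})$. By Lemma~\ref{l:diag}(a) and \eqref{eq:A}, $\mathcal H\lesssim1+\sigma^2$. This proves (a).

\paragraph{Step 3 (the mean).} For (b), replace $\theta_j$ by $0$ from the first index at which $S_j>2\Lambda$ onwards. This preserves measurability, because $S_j$ is $\cF_{j-1}$-measurable, and it changes $W^\circ$ with vanishing probability. We may thus assume that $S_m\le2\Lambda$ always holds. Since $\sum_{j\le m'}v_j/k_j\le\min\{1,\sigma^2\}/K$, Lemma~\ref{l:diag} and \eqref{eq:Lam} give
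\begin{equation}\label{eq:stable}
\sum_{j\le m'}\E\|q_j-q_1\|^2=o(1),\qquad\sum_{j\le m'}\E\|a_j-a_1\|^2=o(\min\{1,\sigma^2\}).
\end{equation}
In particular $\mathcal H=O(1)$. Now
\[
\langle a_j,q_j+\tilde q_j\rangle-\langle a_1,q_1+\tilde q_1\rangle
=\langle a_j-a_1,q_j+\tilde q_j\rangle+\langle a_1,2(q_j-q_1)+a_j-a_1\rangle .
\]
By \eqref{eq:stable}, the bound $m\|a_1\|^2\le\sigma^2$ and the Cauchy--Schwarz inequality, the absolute values of these differences sum to $o_p(\sigma)$. Hence \eqref{eq:exp} becomes
\[
W^\circ=\nu+\kappa b+\sum_{j\le m'}\xi_j+o_p(\sigma).
\]

\paragraph{Step 4 (the martingale).} By \eqref{eq:A} and Lemma~\ref{l:dim}(b),
\begin{equation}\label{eq:op}
\max_{j\le m'}\|A_j\|\le\max\{1/(d+r),\ \sigma K^{-1/2}\}=o(\sigma).
\end{equation}
Let $J_j$ be the strictly lower triangular part of $A_j$. We bound its norm by Macaev's argument. Put $J_\pm=J_j\pm J_j\T$, and let $\|\cdot\|_{S_4}$ be the Schatten $4$-norm. In the expansion of $\tr(J_++J_-)^4=0$, the terms that are odd in $J_-$ vanish. H\"older's inequality then gives $\|J_-\|_{S_4}^4\le6\|J_+\|_{S_4}^2\|J_-\|_{S_4}^2$. It follows that
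\[
\|J_j\|^2\lesssim\|J_+\|_{S_4}^2\le2\|A_j\|\,\|A_j\|_F=o(\sigma^2).
\]

Write
\[
\xi_j=\sum_{i=1}^n\{(A_j)_{ii}(z_{ij}^2-1)+2z_{ij}(J_j\bz_j)_i\}.
\]
The summands are martingale differences when the entries of $Z$ are revealed one at a time, column by column. The conditional variances in column $j$ add up to
\[
(2+\kappa_j)\|a_j\|^2+4(\E z_{1j}^3)\,a_j\T J_j\bz_j+4\|J_j\bz_j\|^2 .
\]
Given $\cF_{j-1}$, this has mean $2v_j+\kappa_j\|a_j\|^2$. Its variance is at most a constant times $\|J_j\T a_j\|^2+\|J_j\T J_j\|_F^2\le\|J_j\|^2v_j$, and these bounds sum to $o(\sigma^4)$. By \eqref{eq:stable} and Lemma~\ref{l:dim}(d), the total conditional variance is therefore
\[
\sum_{j\le m'}(2v_j+\kappa_j\|a_j\|^2)+o_p(\sigma^2)=\sigma^2\{1+\gamma/2+o_p(1)\}.
\]
It suffices to check the Lindeberg condition for the two parts of each summand separately. For the diagonal part it follows from \eqref{eq:op}, the bound $\sum_j\|a_j\|^2\le\sigma^2$ and Condition~\ref{c:err}. For the other part, the fourth moments sum to at most a constant times
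\[
\E\sum_{j\le m'}\sum_i\{(A_j^2)_{ii}\}^2\le\sum_{j\le m'}\|A_j\|^2v_j=o(\sigma^4).
\]
The martingale central limit theorem \cite[Corollary 3.1]{HH}, with a constant limiting variance, completes the proof.\qed

\subsection{Lemmas in the proof of Theorem \ref{thm:clt}}\label{s:lem}

\begin{lemma}\label{l:dim}
Under Condition~\ref{c:dim} the following hold, with sums taken over $j\le m$.
\begin{enumerate}
\item[(a)] The inequalities \eqref{eq:etab} are valid.
\item[(b)] $\sigma^2\le2\log N$, $(d+r)\sigma\to\infty$, $\max\{d,\sigma\}\to\infty$, and $\sigma^x/r^y\to0$ for all fixed $x,y>0$.
\item[(c)] $\sum l_j^{-2}\le\sigma^2/r$ and $\sum l_j^{-3/2}\le2\sigma/\sqrt r$.
\item[(d)] $\sigma^2\{1-o(1)\}\le2\sum v_j\le\sigma^2$ and $\sum\{\log(l_j/k_j)+v_j\}=\nu+o(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $xv(x)$ decreases, $\sigma^2\ge2Nv(N)\log(N/d)\ge2mv(N)$. Together with $\|a_1\|^2\le v(N)$, this bounds $\eta$. Next, $\|q_1+\tilde q_1\|\le2/\sqrt N$ gives $|b|\le\sqrt m\|a_1\|\le\sigma\eta^{1/2}$. The entries of $q_1+\tilde q_1$ are at most $2/N$ and the $\ell^1$ norm of $a_1$ is at most $2r/M$, so $|b|\le2mv(N)\le\sigma^2$.

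(b), (c) Condition~\ref{c:dim} says that $d\ge1$ and that $mr$, $N$ and $d+r$ tend to infinity. The inequality $v(x)\le1/x$ gives $\sigma^2\le2\log N$. The inequality $v(x)\ge r/(x+r)^2$ gives
\[
\frac{\sigma^2}{2r}\ge\frac1{d+r}-\frac1M\ge\{(d+r)^{-1/2}-M^{-1/2}\}^2 .
\]
This implies (c), by comparing the sums with integrals. It also implies $(d+r)^2\sigma^2\ge r\min\{m,d+r\}\to\infty$. If $d$ is bounded along a subsequence, then $m,r\to\infty$ along it, and so $\sigma\to\infty$. Finally, $\sigma^2\le2\log(1+r/d)$. Hence $\sigma^x/r^y\to0$ along subsequences with $r\to\infty$, and also along those with $r$ bounded, where $d\to\infty$.

(d) The function $f(x)=\log(1+r/x)$ satisfies $f'=-v$ and $f(d)-f(N)=\sigma^2/2$. Put $e=v(d)-v(N)$. Monotonicity of $v$ and the trapezoidal rule give
\[
0\le\frac{\sigma^2}2-\sum v_j\le e,\qquad\sum f(k_j)=\int_d^Nf(x)\dx-\frac{\sigma^2}4+O(e).
\]
As $|v'(x)|\le2v(x)/x$, we have $e\le\min\{1,\sigma^2\}/d$. By (b), this is $o(\min\{\sigma,\sigma^2\})$.
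\end{proof}

In the next two lemmas $\bz=\bz_j$, and $A$, $G$, $Q$, $u$ and $\theta$ are deterministic. Both lemmas are applied conditionally on $\cF_{j-1}$.

\begin{lemma}\label{l:quad}
For a symmetric matrix $A$, let $\zeta(A)=\bz\T A\bz-\tr A$.
\begin{enumerate}
\item[(a)] $\E\zeta(A)^2=2\|A\|_F^2+\kappa_j\|\diag A\|^2$, and $\E(u\T\bz)^4\lesssim\|u\|^4$.
\item[(b)] For each $x\ge1$ one can write $\zeta(A)=\zeta'+\zeta''$ with $\E\zeta'^4\lesssim x^4\|A\|_F^4$ and $\E\zeta''^2\le\epsilon(x)\|\diag A\|^2$. In particular, $\zeta(A)^2/\|A\|_F^2$ is uniformly integrable over $n$, $j$ and $A\neq0$.
\item[(c)] Let $0\preceq G\preceq I$ and $\mu=\tr G+\theta\T G\theta>0$. Then $V=(\bz+\theta)\T G(\bz+\theta)/\mu$ has mean $1$ and variance $O(1/\mu)$, and $\Pr(V<1/2)\lesssim\mu^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a direct expansion. The off-diagonal part of $\zeta(A)$ is the martingale $2\sum_iz_i\sum_{i'<i}A_{ii'}z_{i'}$. By (a) and the inequalities of Burkholder and Minkowski, its fourth moment is $O(\|A\|_F^4)$. For (b), let $\zeta''$ be the centered version of $\sum_iA_{ii}z_i^21\{z_i^2>x\}$. The remaining diagonal terms are independent, centered and bounded by $x|A_{ii}|$.

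For (c), note that $\|G\|_F^2\le\mu$ and $\|G\theta\|^2\le\mu$, which gives the variance. The off-diagonal and linear parts of $\mu(V-1)$ have fourth moments $O(\mu^2)$. Each is therefore below $-\mu/6$ with probability $O(\mu^{-2})$. For the diagonal part, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
\[
\E\exp\Big\{-\lambda\sum_iG_{ii}(z_i^2-1)\Big\}\le\exp(\lambda^2\mu\,\E z_1^4/2),\qquad\lambda>0 .
\]
So this part is below $-\mu/6$ with probability at most $\exp\{-\mu/(72\,\E z_1^4)\}$.
\end{proof}

\begin{lemma}\label{l:step}
Let $Q$ be a projection of rank $k\ge1$. Let $\Pi$ project onto the line spanned by $Q\bz$; if $Q\bz=0$, let $\Pi\preceq Q$ be any rank-one projection. Put $q=\diag Q/k$ and $\pi=\diag\Pi$. Then
\begin{enumerate}
\item[(a)] $\E[\tr\{A(\Pi-Q/k)\}]^2\lesssim\|A\|_F^2/k^2$ for every symmetric $A$;
\item[(b)] $\E\|\pi\|^2\lesssim\|q\|^2\le1/k$;
\item[(c)] $\|\E\Pi-Q/k\|_F\lesssim k^{-3/2}$ and $\|\E\pi-q\|\lesssim k^{-1/2}\|q\|$.
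\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=\bz\T Q\bz/k$. By Lemma~\ref{l:quad}(c), the event $\{U<1/2\}$ has probability $O(k^{-2})$. On it we use the bounds $\|\Pi-Q/k\|_F\le1$ and $0\le\pi_i\le kq_i$. On its complement,
\[
\tr\{A(\Pi-Q/k)\}=\frac{\zeta(A_0)}{kU},\qquad A_0=QAQ-\frac{\tr(AQ)}kQ,\qquad\|A_0\|_F\le\|A\|_F,
\]
and $\pi_i\le2(Q\bz)_i^2/k$. Now (a) and (b) follow from Lemma~\ref{l:quad}(a).

Since $U\Pi=Q\bz\bz\T Q/k$ has mean $Q/k$ and $\E U=1$,
\[
\E\Pi-Q/k=\E\{(1-U)(\Pi-Q/k)\}.
\]
Here $\E(1-U)^2\lesssim1/k$. To get the first bound in (c), pair both sides with a symmetric $A$ and use (a) and the Cauchy--Schwarz inequality. To get the second, take diagonals and use (b).
\end{proof}

\begin{lemma}\label{l:diag}
In the setting of Section~\ref{s:setup}, the following hold for $j\le m$.
\begin{enumerate}
\item[(a)] $\E\|q_j\|^2\lesssim1/N$ and $\E\|q_j-q_1\|^2\lesssim1/(Nk_j)$.
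\item[(b)] If $S_m\le2\Lambda$ almost surely, then $\E\|a_j-a_1\|^2\lesssim v_j\{1/k_j+(\Lambda+\Lambda^2)/r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\cF_{j-1}$-measurable vectors $x_j$, write $\delta x_j=x_{j+1}-x_j$. The Doob decomposition gives
\begin{equation}\label{eq:doob}
\E\|x_j-x_1\|^2\le2\sum_{i<j}\E\|\delta x_i\|^2+2\,\E\Big(\sum_{i<j}\|\E_i\delta x_i\|\Big)^2 .
\end{equation}
With $\pi_j=\diag\Pi_j$ and $\tilde\pi_j=\diag\tilde\Pi_j$,
\[
\delta q_j=\frac{q_j-\pi_j}{k_j-1},\qquad\delta\tilde q_j=\frac{\tilde q_j-\tilde\pi_j}{l_j-1},
\]
where $k_j\ge d+1\ge2$.

(a) Lemma~\ref{l:step} gives $\E_j\|\delta q_j\|^2\lesssim k_j^{-2}\|q_j\|^2$ and $\|\E_j\delta q_j\|\lesssim k_j^{-3/2}\|q_j\|$. Hence $\E_j\|q_{j+1}\|^2\le\{1+O(k_j^{-3/2})\}\|q_j\|^2$. The product of these factors is bounded and $\|q_1\|^2\le1/N$, which proves the first bound. The second follows from \eqref{eq:doob} and Minkowski's inequality.

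(b) We fix one step, condition on the past and drop the index. Let $\Pi^\circ$ be the projection of Lemma~\ref{l:step} for $R$ and $\bz$, and let $\pi^\circ$ be its diagonal.

We first compare $\tilde\pi$ with $\pi^\circ$. The squared Frobenius distance between two rank-one projections is twice the squared sine of their angle. Hence $\|\tilde\Pi-\Pi^\circ\|_F^2\le2\min\{1,t/V\}$ when $V>0$. Since $\Pr(V<1/2)\lesssim l^{-2}$,
\begin{equation}\label{eq:p1}
\E\|\tilde\pi-\pi^\circ\|^2\lesssim s+l^{-2}.
\end{equation}

We next compare $\pi^\circ$ with $\pi$. Put $w=Q\bz$, $u=(R-Q)\bz$ and $\lambda=\tr\{(R-Q)\Pi^\circ\}$. When $V\ge1/2$, we have $\lambda=\|u\|^2/(lV)$ and
\[
\pi^\circ-\pi=\frac{u\circ(2w+u)}{lV}-\lambda\pi .
\]
Lemma~\ref{l:quad}(a) gives $\E\|u\circ(2w+u)\|^2\lesssim\tr(R-Q)=r$, and Lemma~\ref{l:step}(a) gives $\E(\lambda-r/l)^2\lesssim r/l^2$. Also $\|\lambda\pi\|\le|\lambda-r/l|+(r/l)\|\pi\|$. Therefore
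\begin{equation}\label{eq:p2}
\E\|\pi^\circ-\pi\|^2\lesssim\frac r{l^2}+\frac{r^2}{l^2k}=v .
\end{equation}
Because
\[
\delta a=\frac{a+\pi-\tilde\pi}{l-1}-\frac{r(q-\pi)}{(k-1)(l-1)},
\]
the bounds \eqref{eq:A}, \eqref{eq:p1} and \eqref{eq:p2} show that
\begin{equation}\label{eq:avar}
\E\|\delta a\|^2\lesssim v/k^2+s/l^2 .
\end{equation}

It remains to bound the drift. Let $\tV=\by\T R\by/\{l(1+t)\}$, which has mean $1$ and variance $O(1/l)$. We have
\[
\E(\tV\tilde\pi)=\frac{\tilde q+(R\theta)\circ(R\theta)/l}{1+t},
\]
and this differs from $\tilde q$ by at most $2s$ in $\ell^1$ norm. For a unit vector $x$, Lemma~\ref{l:step}(a) and \eqref{eq:p1} give $\E\langle x,\tilde\pi-\tilde q\rangle^2\lesssim l^{-2}+s$. From
\[
\E\tilde\pi-\tilde q=\{\E(\tV\tilde\pi)-\tilde q\}+\E\{(1-\tV)(\tilde\pi-\tilde q)\}
\]
we get $\|\E\tilde\pi-\tilde q\|\lesssim s+l^{-3/2}+(s/l)^{1/2}$. Together with Lemma~\ref{l:step}(c) for $Q$, this gives
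\begin{equation}\label{eq:adrift}
\|\E\delta a\|\lesssim k^{-5/2}+s/l+s^{1/2}l^{-3/2}.
\end{equation}

Insert \eqref{eq:avar} and \eqref{eq:adrift} into \eqref{eq:doob}, and use $v_i\le v_j$ for $i<j$ and $S_m\le2\Lambda$. The result is
\[
\E\|a_j-a_1\|^2\lesssim v_j/k_j+k_j^{-3}+(\Lambda+\Lambda^2)/l_j^2 .
\]
Since $k_j^{-2}\le2v_j$ and $l_j^{-2}\le v_j/r$, the lemma follows.
\end{proof}

\section{Theorem \ref{thm:power}}\label{s:C}

We keep the notation of Section~\ref{s:setup}, with $\theta_j$ the columns of the deterministic matrix $\Theta$. The matrices $\Theta\T\Theta$ and $\Omega$ have the same eigenvalues. For nonzero $G$ with $0\preceq G\preceq R_j$, write
\[
\tV_j(G)=\frac{\by_j\T G\by_j}{\tr G+\theta_j\T G\theta_j}.
\]
For a number $c\in(0,1]$, we measure the signal that remains before step $j$ by
\[
\Psi_j=\log\det\Big(I+\frac c{l_j}\sum_{i=j}^mR_j\theta_i\theta_i\T R_j\Big).
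\]
Then $\Psi_j$ is $\cF_{j-1}$-measurable, $\Psi_1=\log\det(I+c\,\Omega/M)$ and $\Psi_{m+1}=0$.

\subsection{Proof of Theorem \ref{thm:power}}

It is enough to treat an arbitrary sequence of matrices $B$. Passing to a subsequence, we may assume that $\kappa\eta\to\gamma>-2$, that $\Delta/\sigma$ converges in $[0,\infty]$, and that one of the two cases below holds for all $n$. Since $\by_j\T R_j\by_j=l_j(1+t_j)\tV_j(R_j)$, equation \eqref{eq:GS} and Lemma~\ref{l:comp} give
\begin{equation}\label{eq:alt}
W=W^\circ+S_m+o_p(\sigma+S_m).
\end{equation}
Fix $\varepsilon\in(0,1/4]$, take $n$ so large that $\sigma\le\Lambda$, and work on the event of Lemma~\ref{l:pot}.

\paragraph{Case 1: $\Delta\le\Lambda$.} Take $c=1$, so that $\Psi_1=\Delta$ and all $\vartheta_i$ vanish. If $\Psi_1,\dots,\Psi_j\le2\Lambda$, then \eqref{eq:pot} gives $\Psi_{j+1}\le\Delta+\varepsilon\sigma\le2\Lambda$. By induction \eqref{eq:pot} holds for $j=m$, where it reads
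\[
|S_m-\Delta|\le\varepsilon(\sigma+S_m).
\]
As $\varepsilon$ is arbitrary, $S_m=\Delta+o_p(\sigma+\Delta)$ and $\Pr(S_m\le2\Lambda)\to1$. By \eqref{eq:alt},
\[
T(\kappa)=\frac{W^\circ-\nu-\kappa b}\tau+\frac\Delta\tau\{1+o_p(1)\}+o_p(1).
\]
The first term converges to $\cN(0,1)$ by Proposition~\ref{p:main}(b). This gives the claim whether the limit of $\Delta/\sigma$ is finite or infinite.

\paragraph{Case 2: $\Delta>\Lambda$.} Choose $c$ so that $\Psi_1=\Lambda$. Suppose that $S_m\le\Lambda/2$. Since $\vartheta_i\le s_i$, the same induction gives $\Psi_{j+1}\le\Lambda+\varepsilon(\sigma+\Lambda/2)\le2\Lambda$ for all $j$. Since $\vartheta_i\ge0$, inequality \eqref{eq:pot} with $j=m$ then gives $S_m\ge\Lambda-\varepsilon(\sigma+\Lambda/2)>\Lambda/2$, a contradiction. Thus $\Pr(S_m>\Lambda/2)\to1$.

By \eqref{eq:alt}, Proposition~\ref{p:main}(a) and \eqref{eq:Lam}, we have $W-\nu-\kappa b\ge\Lambda/4$ with probability tending to one. So $T(\kappa)\to\infty$ in probability. Also $\Delta/\tau\to\infty$, and the claim follows.\qed

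\subsection{Lemmas in the proof of Theorem \ref{thm:power}}

\begin{lemma}\label{l:comp}
Let $G_j$ be $\cF_{j-1}$-measurable, with $0\preceq G_j\preceq R_j$ and $h_j:=\tr(R_j-G_j)\le4\Lambda$. Then
\[
\max_{j\le m}\frac1{\sigma+S_j}\Big|\sum_{i\le j}\log\frac{\tV_i(G_i)}{V_i}\Big|\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Lam}, $h_j\le l_j/2$ for large $n$. By Lemma~\ref{l:quad}(c), with probability $1-O\{1/(d+r)\}$ every summand equals $x_i=\phi\{\tV_i(G_i)\}-\phi(V_i)$, with $\phi$ as in Section~\ref{s:main}.

Drop the index, and put $t_G=\theta\T G\theta/l\le t$ and $\mu=l-h+lt_G\ge l(1+t_G)/2$. Then
\[
\tV(G)-V=\zeta(G/\mu-R/l)+2\theta\T G\bz/\mu .
\]
We have $\|R-G\|_F^2\le h$, $\|G\theta\|^2\le lt_G$ and $|1/\mu-1/l|\le(2/l)\{h/l+t/(1+t)\}$. So $\tV(G)-V$ has conditional mean zero and conditional variance $O(h/l^2+s/l)$. The function $\phi$ is Lipschitz, $|g'(x)|\lesssim|x-1|$, and both $\tV(G)$ and $V$ have conditional variance $O(1/l)$. Hence
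\[
\E_ix_i^2\lesssim h_i/l_i^2+s_i/l_i,\qquad|\E_ix_i|\lesssim h_i^{1/2}l_i^{-3/2}+s_i^{1/2}/l_i .
\]
By Lemma~\ref{l:dim}(b),(c) and \eqref{eq:Lam}, there is a deterministic sequence $\varepsilon_n\to0$ such that, for all $j$,
\begin{align*}
\sum_{i\le j}|\E_ix_i|&\le O(1)(\Lambda^{1/2}+S_j^{1/2})\,\sigma/\sqrt r\le\varepsilon_n(\sigma+S_j),\\
\sum_{i\le j}\E_ix_i^2&\le O(1)\{\Lambda\sigma^2/r+S_j/(d+r)\}\le\varepsilon_n\sigma(\sigma+S_j).
\end{align*}
The Dubins--Savage inequality \cite{DS} states that a martingale $\mathcal M$ started at zero, with predictable variation $\langle\mathcal M\rangle$, satisfies
\[
\Pr(\mathcal M_j\ge x+y\langle\mathcal M\rangle_j\text{ for some }j)\le(1+xy)^{-1},\qquad x,y>0 .
\]
Given $\varepsilon>0$, apply it to $\pm\sum_{i\le j}(x_i-\E_ix_i)$ with $x=\varepsilon\sigma$ and $y=\varepsilon/(\varepsilon_n\sigma)$. Outside an event of probability at most $2\varepsilon_n/\varepsilon^2$, these martingales stay below $2\varepsilon(\sigma+S_j)$ for all $j$.
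\end{proof}

\begin{lemma}\label{l:pot}
Let $c\in(0,1]$ be deterministic, possibly depending on $n$. There are random variables $\vartheta_i\in[0,s_i]$, all zero if $c=1$, with the following property. For each $\varepsilon>0$, with probability tending to one,
\begin{equation}\label{eq:pot}
\Big|\Psi_{j+1}-\Psi_1+S_j-\sum_{i\le j}\vartheta_i\Big|\le\varepsilon(\sigma+S_j)
\end{equation}
for every $j\le m$ such that $\Psi_1,\dots,\Psi_j\le2\Lambda$.
\end{lemma}

\begin{proof}
We may assume that all $U_j$ are positive. Fix $j$, drop the index, and regard all matrices as operators on the range of $R$. Put
\[
F=c\sum_{i>j}R\theta_i\theta_i\T R,\qquad G=\{I+F/(l-1)\}^{-1},\qquad G'=(I+F/l)^{-1},
\]
and let $h=\tr(I-G)$ and $t_G=\theta\T G\theta/l$. Define
\[
\vartheta=\log\frac{1+t_G}{1+ct_G}\in[0,s].
\]
If $H$ is positive definite and $u$ is a unit vector, the compression of $H$ to $u^\perp$ has determinant $(u\T H^{-1}u)\det H$. This and the matrix determinant lemma give
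\[
\Psi_{j+1}=-\log\det G+\log\frac{\by\T G\by}{\by\T R\by},\qquad
\Psi_j=-\log\det G'+\log(1+c\,\theta\T G'\theta/l).
\]
In particular, $h\le-\log\det G\le-2\log\det G'\le2\Psi_j$.

Suppose that $\Psi_j\le2\Lambda$, so that $h\le4\Lambda\le l/2$ for large $n$. A computation with eigenvalues shows that $G(G')^{-1}=I-(I-G)/l$ and $G\preceq G'\preceq lG/(l-1)$. Hence
\begin{align*}
\log\det G'-\log\det G&=h/l+O(h/l^2),\\
\log(1+c\,\theta\T G'\theta/l)&=\log(1+ct_G)+O(s/l).
\end{align*}
Furthermore,
\begin{align*}
\log\frac{\by\T G\by}{\by\T R\by}&=\log\frac{\tV(G)}{\tV(R)}+\log(1+t_G-h/l)-s,\\
\log(1+t_G-h/l)&=\log(1+t_G)-h/l+O(hs/l+h^2/l^2).
\end{align*}
The two terms $h/l$ cancel, and we obtain
\[
\Psi_{j+1}-\Psi_j+s-\vartheta=\log\frac{\tV(G)}{\tV(R)}+O\Big\{\frac{(1+\Lambda)s}l+\frac{\Lambda+\Lambda^2}{l^2}\Big\}.
\]
By Lemma~\ref{l:dim}(c) and \eqref{eq:Lam}, the remainders up to step $j$ sum to
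\[
O\Big\{\frac{(1+\Lambda)S_j}{d+r}+\frac{(\Lambda+\Lambda^2)\sigma^2}r\Big\}=o(\sigma+S_j).
\]
For the logarithmic terms, apply Lemma~\ref{l:comp} twice. The first time take $G_j=R_j$. The second time take $G_j=G$, extended by zero, if $\Psi_j\le2\Lambda$, and $G_j=R_j$ otherwise.
\end{proof}

\section{Theorem \ref{thm:kurt}}\label{s:D}

Here all $k_j$ are of order $n$, and constants may depend on $\liminf d/n$. With probability tending to one, $Q_{m+1}=P-PYS_E^{-1}Y\T P$. The entries of $q_{m+1}-q_1$ are then $(mP_{ii}/N-\hat h_i)/d$. Write $|A|_4^4=\sum_{i,i'}A_{ii'}^4$. Since $|P|_4^4\ge\sum_iP_{ii}^4\ge N^4/n^3$, consistency of $\hat\kappa$ will follow from
\begin{equation}\label{eq:goal}
\|q_{m+1}-q_1\|^2=\frac{2m}{dN}\|q_1\|^2+m\kappa\,|P/N|_4^4+o_p(m/n^3).
\end{equation}
The other assertions then follow from \eqref{eq:etab}, because $\hat\kappa$ does not depend on $B$.

\paragraph{Step 1 (reduction to squared increments).} Lemma~\ref{l:step} gives
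\[
\E_j\|\delta q_j\|^2\lesssim n^{-3},\qquad\|\E_j\delta q_j\|\lesssim n^{-5/2},\qquad\E_j\langle x,\delta q_j\rangle^2\lesssim n^{-4}\|x\|^2
\]
for $\cF_{j-1}$-measurable $x$. By \eqref{eq:doob}, $\E\|q_j-q_1\|^2\lesssim m/n^3$. Hence $\sum_j\langle q_j-q_1,\delta q_j\rangle$ has drift $O_p(m^{3/2}n^{-4})$ and martingale part $O_p(mn^{-7/2})$. It follows that
\begin{equation}\label{eq:qv}
\|q_{m+1}-q_1\|^2=\sum_{j=1}^m\frac{\|\pi_j-q_j\|^2}{(k_j-1)^2}+o_p(m/n^3).
\end{equation}

\paragraph{Step 2 (concentration of one increment).} All estimates in this step are uniform in $j$, and we drop the index. Put $w=Q\bz$ and $f=\|w\circ w-kq\|^2$. By Lemma~\ref{l:quad}(a),
\begin{equation}\label{eq:Ef}
\E_jf=2k^2\|q\|^2+\kappa_j|Q|_4^4=O(n).
\end{equation}
By Lemma~\ref{l:quad}(b), the variables $w_i^4$ are uniformly integrable. On $\{U\ge1/2\}$ we have $k\pi-w\circ w=(1/U-1)\,w\circ w$, where $1/U-1$ is bounded and tends to zero in probability. The complement has probability $O(k^{-2})$, and there $\|k\pi-w\circ w\|\le k$. Thus $\E\|k\pi-w\circ w\|^2=o(n)$, and so
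\[
\E\big|k^2\|\pi-q\|^2-f\big|=o(n).
\]

We next show that $\E|f-\E_jf|=o(n)$. The cross term $\sum_iQ_{ii}w_i^2$ has conditional variance $O(n)$ by Lemma~\ref{l:quad}(a). By uniform integrability, $\sum_iw_i^4$ may be replaced by $F(\bz)=\sum_i\psi(w_i)$, with $\psi$ smooth and compactly supported, at an $L^1$ cost that is an arbitrarily small multiple of $n$. For fixed $\psi$ we have $\|\nabla F\|^2=O(n)$ and $\partial_i^2F=O(1)$. Let $\bz^{(i)}$ be $\bz$ with its $i$th entry set to zero. Then
\[
F(\bz)-F(\bz^{(i)})=z_i\,\partial_iF(\bz^{(i)})+O(z_i^2),\qquad\partial_iF(\bz^{(i)})=\partial_iF(\bz)+O(|z_i|).
\]
Since $z_i$ is independent of $\bz^{(i)}$, the Efron--Stein inequality bounds the conditional variance of $F$ by $\sum_i\E_j\{F(\bz)-F(\bz^{(i)})\}^2=O(n)$. This proves the claim.

\paragraph{Step 3 (the conditional mean).} Step 1 gives $\E\big|\|q_j\|^2-\|q_1\|^2\big|=o(1/n)$. To treat $|Q_j|_4^4$, write
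\[
\frac{Q_j}{k_j}-\frac PN=-\sum_{i<j}\frac{\Pi_i-Q_i/k_i}{k_i-1}.
\]
By Lemma~\ref{l:step}(c), the drift of this sum has Frobenius norm $O(n^{-3/2})$. By Lemma~\ref{l:step}(a), each entry of each increment has conditional variance $O(n^{-4})$. Also $|Q_i/k_i|_4^4\le k_i^{-3}$ and $\E|\Pi_i|_4^4=\E\|\pi_i\|^4\le\E\|\pi_i\|^2\lesssim1/n$. Rosenthal's inequality for martingales \cite[Theorem 2.12]{HH}, applied to each of the $n^2$ entries, gives
\[
\E|Q_j/k_j-P/N|_4^4\lesssim n^{-6}+n^2(n^{-3})^2+n^{-4}\lesssim n^{-4}.
\]
Since $|Q_j/k_j|_4$ and $|P/N|_4$ are $O(n^{-3/4})$, we get $\E\big||Q_j/k_j|_4^4-|P/N|_4^4\big|=o(n^{-3})$.

Combining this with Step 2 and \eqref{eq:Ef}, we have, uniformly in $j$,
\[
\E\Big|\|\pi_j-q_j\|^2-2\|q_1\|^2-\kappa_jk_j^2\,|P/N|_4^4\Big|=o(1/n).
\]
Substitute this into \eqref{eq:qv}, and use $\sum_j(k_j-1)^{-2}=\{1+O(1/n)\}\,m/(dN)$ and $k_j/(k_j-1)=1+O(1/n)$. This gives \eqref{eq:goal}.\qed

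\end{document}
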